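\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{\bf How Local Can $\Psi$-Epistemic Quantum Cosmology Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the wavefunction of the universe encodes ignorance of local, causally symmetric hidden variables, perhaps those of a Euclidean field theory. We test this proposal on free fermions. We construct an exact, causally symmetric, $\Psi$-epistemic model, and prove that the information in its hidden variables is of the least possible order. For $k$ fermions in $n$ modes, the minimal information in a variable that screens off preparation from measurement is $n\log\binom nk+O(k(n-k))$, whatever the direction of causation. At half filling and large $n$ it lies between $0.59n^2$ and $3.18n^2$ bits. This is a volume law. Hence no local theory with bounded information per site can underlie even a free lattice Dirac field in arbitrary external fields. We close by weighing the options that remain.
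\end{abstract}

\setlength{\epigraphwidth}{.6\textwidth}
\epigraph{\textit{But for the one future measurement that will actually happen, the underlying state of reality merely needs to scale linearly with $N$.}}{K. Wharton et al., `A Localized Reality Appears To Underpin Quantum Circuits', 2024}

\tableofcontents

\section{The Result}

\citet{EGT} propose that the universal wavefunction records an agent's knowledge of classical variables located in spacetime. These variables are constrained at both a past and a future boundary, and so escape the theorems of Bell, Kochen--Specker and Pusey--Barrett--Rudolph. The authors argue that the proposal is plausible and suggest Euclidean field theory as a home for it. They leave open whether a concrete model exists. In this paper we answer that question for the simplest fermionic matter, and determine how much the hidden variables must contain.

We proceed in three steps. In \S\ref{sec:screen} we isolate a consequence of locality that survives causal symmetry: the variables in a slab of spacetime screen off its past from its future. We then state our main theorem, which gives the information that such variables need. In \S\ref{sec:model} we prove the upper bound by constructing a model. Its ontic state is a family of classical solutions of the single-particle wave equation, weighted at two times. In \S\ref{sec:lower} we prove the lower bound, which applies to every model. The consequences are drawn in \S\ref{sec:final}. Causal symmetry can supply exact Born probabilities, local propagation and an epistemic wavefunction. It cannot do so with a bounded amount of information at each place.

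The programme at issue is reviewed by \citet{WA}, and has recently been developed using local weak values \citep{W24,W26} and spacetime-local Gibbs fields \citep{Argaman}. \citet{SC} showed that exotic causal structure does not remove contextuality, but their result does not limit the size of a contextual model.

Bounds on size come mainly from communication complexity. Simulating arbitrary states of dimension $D$ takes $\Omega(D)$ bits \citep{BCT,Montanaro}. Exact simulation is possible with $O(D\log D)$ bits on average \citep{MBCC,CSB}, an order that \citet{MW} conjectured to be necessary. It is impossible with bounded messages once $D\ge4$ \citep{GSV}. One might hope that these results, which are stated for communication protocols, reflect only forward causation or the complexity of arbitrary states. Free fermions leave no room for the second hope. Their states are prepared in linear depth and are efficiently simulable \citep{TD}. Applied to one particle in $n$ modes, the bound $\Omega(D)$ gives only $\Omega(n)$ bits, which a local theory could supply. The nearest quadratic bounds known to us concern stabilizer states in forward-causal models \citep{KWB} and subspace intersection over finite fields \citep{SS}. The matching problem of \citet{RS}, a combinatorial relative of ours, gives order $n\log\log n$. We know of no earlier quadratic bound for free fermions, with or without causal symmetry.

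\section{Screening Off in a Fermionic Universe}\label{sec:screen}

\subsection{The Experiment}

Take $k$ fermions in $n$ modes, with $1\le k\le n/2$; the other cases follow by exchanging particles and holes. Write
\[
\ell=n-k,\qquad N=k\ell,\qquad d=\binom nk .
\]
A Slater determinant is specified by a $k$-dimensional subspace $U\subset\mathbb C^n$. These subspaces form the Grassmannian $\Gr$, with invariant probability measure $\sigma$. A lower-case letter, such as $u$, denotes an $n\times k$ matrix whose columns are an orthonormal basis of the corresponding subspace.

We prepare $U$ and measure the occupation numbers in an orthonormal basis $V$ of modes. The outcome is a set $S$ of $k$ occupied modes, spanning a subspace $W$. Its probability is
\[
q(U,W)=|\det(w^\dagger u)|^2 .
\]
This family of experiments includes Bell-violating two-particle interferometry \citep{YS}.

In a closed universe the settings are physical variables too. Let $U$ and $V$ be independent and uniformly distributed. Then $(U,W)$ has density $d\cdot q$ with respect to $\sigma\otimes\sigma$. We call this the \emph{Born law}.

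We use three standard matrix integrals \citep{Hua}. Lebesgue measure is divided by $\pi$ for each complex entry, $|X|^2=\tr X^\dagger X$, and $\|X\|$ is the operator norm. Let $d^\times g=|\det g|^{-2k}dg$ be Haar measure on $GL_k(\mathbb C)$, and let $C=\prod_{j=1}^k\Gamma(j)/\Gamma(\ell+j)$, which is symmetric in $k$ and $\ell$. Then
\begin{align}
\int_{\mathbb C^{n\times k}}F(X)\,dX&=C\int_{\Gr}\int F(ug)\,|\det g|^{2n}\,d^\times g\,d\sigma(U),\label{polar}\\
\int_{\mathbb C^{m\times k}}\det(X^\dagger X)^p\,e^{-|X|^2}dX&=\prod_{j=1}^k\frac{\Gamma(m-k+j+p)}{\Gamma(m-k+j)}\qquad(m\ge k),\label{wishart}\\
\operatorname{vol}\{X\in\mathbb C^{\ell\times k}:\|X\|\le1\}&=C.\label{hua}
\end{align}

Throughout, sums and products over $h$ run over the $N$ numbers
\[
h=i+j-1,\qquad 1\le i\le k,\quad 1\le j\le\ell,
\]
counted with multiplicity. This list is symmetric under $h\mapsto n-h$. For a Gaussian matrix $X=ug$, the factors $u$ and $g$ are independent and $w^\dagger X$ is Gaussian. Dividing the cases $m=k$ and $m=n$ of \eqref{wishart} therefore gives
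\begin{equation}\label{moments}
\int q(U,W)^p\,d\sigma(U)=\prod_h\frac h{h+p}.
\end{equation}
Logarithms are natural. Differentiating at $p=1$, we find that under the Born law
\[
L:=\E\log\frac1q=\sum_h\frac1{h+1},\qquad I(U;W)=\log d-L=:\eta ,
\]
where $I$ is mutual information. Since $d=\prod_h(1+1/h)$,
\begin{equation}\label{eta}
0\le\eta\le\sum_h\frac1{h(h+1)}\le\sum_{i=1}^k\frac1i\le1+\log k .
\end{equation}

\subsection{The Cost of Screening Off}

Suppose that a theory assigns probabilities to whole histories by multiplying local weights. If we fix all the variables $\lambda$ in a slab thicker than the range of those weights, the product splits into a factor for each side. So $U$ and $(V,S)$ are independent given $\lambda$. This is a form of the condition that \citet{WA} call continuous action. It privileges no direction of time, and it allows $\lambda$ to depend on the future setting in any way.

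We therefore define
\[
\cI(n,k)=\inf\big\{I(\lambda;U,W):\ U\text{ and }W\text{ are independent given }\lambda\big\},
\]
where $(U,W)$ has the Born law and $\lambda$ takes values in any measurable space. This is the common information of \citet{Wyner}. Its use to bound nonnegative factorizations is due to \citet{BP}. If $\lambda$ is discrete, $\cI$ bounds its entropy from below. If $\lambda$ is continuous, $\cI$ bounds the resolution at which it must be correlated with the records.

Let $\digamma=\Gamma'/\Gamma$, let $\gamma_E$ be Euler's constant, and put
\begin{equation}\label{Bdef}
B=2\sum_h\Big[\log\frac hn-\digamma\Big(\frac{\max(h,n-h)}n\Big)\Big].
\end{equation}

\begin{theorem}\label{main}
For all $1\le k\le n/2$,
\[
nL-B-\eta\ \le\ \cI(n,k)\ \le\ nL+4N\log3+\tfrac{13}{16}k(n+1),
\]
and $B\le2(\gamma_E+\log2)N<2.55N$. In particular, with an absolute implied constant,
\[
\cI(n,k)=n\log\binom nk+O\big(k(n-k)\big).
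\]
For all sufficiently large even $n$, $\cI(n,n/2)$ lies between $0.59n^2$ and $3.18n^2$ bits.
\end{theorem}

The leading term is exact for a dilute gas, $k=o(n)$. At $k=1$ it has the form anticipated by \citet{MW}. Our concern is with many particles, and above all with half filling, which describes a Dirac sea with a cutoff. There the preparation and the outcome share only $O(\log n)$ bits, by \eqref{eta}. Yet anything that mediates between them must hold order $n^2$.

\section{A Causally Symmetric Model}\label{sec:model}

\subsection{Particles in the Past, Holes in the Future}

The ontic state is an invertible $n\times n$ matrix $\Delta=(\Delta_1,\Delta_2)$, split into blocks of $k$ and $\ell$ columns. Let $H=W^\perp$ be the span of the modes found empty. When it is possible, write
\[
U=\spn\Omega_1,\quad\Omega_1=\Delta_1+\Delta_2X,\qquad\quad H=\spn\Omega_2,\quad\Omega_2=\Delta_1Y+\Delta_2 .
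\]
The $\ell\times k$ matrix $X$ is then determined by $(U,\Delta)$, and the $k\times\ell$ matrix $Y$ by $(H,\Delta)$. Also
\[
\Omega:=(\Omega_1,\Omega_2)=\Delta T,\qquad T=\begin{pmatrix}I&Y\\X&I\end{pmatrix}.
\]
Fix $r=1/3$ and define an initial and a final weight,
\begin{align*}
\Phi_{\rm i}(U,\Delta)&=\mathbf 1[\|X\|\le r]\,\det(\Omega_1^\dagger\Omega_1)^n\,e^{-|\Omega_1|^2},\\
\Phi_{\rm f}(H,\Delta)&=\mathbf 1[\|Y\|\le r]\,\det(\Omega_2^\dagger\Omega_2)^n\,e^{-|\Omega_2|^2}.
\end{align*}
A weight is zero if its matrix $X$ or $Y$ does not exist. The law of the model is
\begin{equation}\label{law}
p(\Delta,S\mid U,V)=\mathcal N^{-1}\,\Phi_{\rm i}(U,\Delta)\,|\det\Delta|^{2-2n}\,\Phi_{\rm f}(H,\Delta).
\end{equation}

\begin{proposition}\label{prop:model}
There is a constant $\mathcal N$, independent of the settings, such that \eqref{law} gives the outcome $S$ probability $q(U,W)$ for every $U$ and $V$. With independent uniform settings, $\Delta$ screens off $U$ from $(V,S)$, and
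\[
I(\Delta;U,V,S)=I(\Delta;U,W)\le nL+4N\log3+\tfrac{13}{16}k(n+1).
\]
\end{proposition}

\begin{proof}
\emph{The Born rule.} If both weights are nonzero, then $T$ is invertible, so $U\cap H=0$. Thus outcomes with $q=0$ receive no weight.

If $q>0$, put $g=(u,w_\perp)$, where $w_\perp$ is an orthonormal frame of $H$. Then $|\det g|^2=q$. Substitute $\Delta=g\Xi$. The matrices $X$ and $Y$ now depend only on $\Xi$. So do $\Omega_1^\dagger\Omega_1$ and $\Omega_2^\dagger\Omega_2$, since $\Omega_1=uA$ and $\Omega_2=w_\perp A'$ with $A,A'$ determined by $\Xi$. Finally,
\[
|\det\Delta|^{2-2n}d\Delta=|\det g|^2\,|\det\Xi|^{2-2n}d\Xi .
\]
The integral of the unnormalized weight over $\Delta$ is therefore $q$ times a constant, which we call $\mathcal N$. The next step shows that $0<\mathcal N<\infty$.

Screening off follows from the product form of \eqref{law}. The two mutual informations agree because the law of $\Delta$ given $(U,V,S)$ depends only on $(U,W)$.

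\emph{A change of variables.} Fix $\Delta$ and write a general $n\times k$ matrix as $\Omega_1a$, with $a\in GL_k$. Its volume element is $|\det\Delta|^{2k}|\det a|^{2n}d^\times a\,dX$. Comparing with \eqref{polar}, and arguing in the same way for $H$, gives
\begin{equation}\label{jac}
C\,d\sigma(U)=\frac{|\det\Delta|^{2k}\,dX}{\det(\Omega_1^\dagger\Omega_1)^n},\qquad
C\,d\sigma(H)=\frac{|\det\Delta|^{2\ell}\,dY}{\det(\Omega_2^\dagger\Omega_2)^n}.
\end{equation}
Also $d\Omega=|\det T|^{2n}d\Delta$. In the variables $(\Omega,X,Y)$ the weight thus becomes
\[
C^{-2}\,|\det\Omega|^2e^{-|\Omega|^2}\,|\det T|^{-2n-2}\,d\Omega\,dX\,dY\qquad(\|X\|,\|Y\|\le r),
\]
which has finite positive mass. It follows that $\Omega$ is independent of $(X,Y)$. By \eqref{wishart} and \eqref{hua}, their densities are
\[
\rho(\Omega)=\frac{|\det\Omega|^2e^{-|\Omega|^2}}{n!},\qquad
\nu(X,Y)=\frac{|\det T|^{-2n-2}}{\mu\,C^2r^{4N}},
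\]
where $\mu$ is the mean of $|\det T|^{-2n-2}$ over the uniform measure on the two balls.

Under that uniform measure, $\log|\det T|=\log|\det(I-YX)|$ has mean zero. To see this, replace $Y$ by $e^{i\theta}Y$ and use the mean value property of harmonic functions. Jensen's inequality gives $\mu\ge1$. The relative entropy of $\nu$ from the uniform measure is nonnegative, so
\begin{equation}\label{detT}
(n+1)\,\E\log|\det T|^2\le-\log\mu\le0 .
\end{equation}

\emph{The information.} We have $|\det\Omega|^2=q\det(\Omega_1^\dagger\Omega_1)\det(\Omega_2^\dagger\Omega_2)$. By \eqref{jac}, the density of $(\Delta,U,H)$ with respect to $d\Delta\,d\sigma\,d\sigma$ is therefore
\[
\rho(\Omega)\,C^2\nu(X,Y)\,|\det T|^{4n}\,q^{-n}.
\]
Mutual information is at most the relative entropy from any product measure. We choose $\rho(\Delta)\,d\Delta\,d\sigma\,d\sigma$ and obtain
\begin{align*}
I(\Delta;U,H)&\le nL+4N\log\frac1r+\E\big(|\Delta|^2-|\Omega|^2\big)+n\,\E\log|\det T|^2-\log\mu\\
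&\le nL+4N\log3+\E\big(|\Delta|^2-|\Omega|^2\big),
\end{align*}
where the second line uses \eqref{detT}.

Homogeneity and unitary invariance of $\rho$ give $\E\,\Omega^\dagger\Omega=(n+1)I$. So the last expectation is $(n+1)(\E|T^{-1}|^2-n)$. The diagonal blocks of $T^{-1}$ are $(I-YX)^{-1}$ and $(I-XY)^{-1}$. Each differs from the identity by a matrix of rank at most $k$ and norm at most $r^2/(1-r^2)$. The off-diagonal blocks have rank at most $k$ and norm at most $r/(1-r^2)$. Hence
\[
|T^{-1}|^2-n\le2k\Big[\frac{1+r^2}{(1-r^2)^2}-1\Big]=\frac{13k}{16}.\qedhere
\]
\end{proof}

\subsection{The Status of the Wavefunction}

The model has several of the features that \citet{EGT} ask for.

\emph{Local propagation on any slicing.} Every factor in \eqref{law} is unchanged when $\Delta$, $U$ and $H$ are rotated by the same unitary. We may therefore evolve each column of $\Delta$ by the single-particle wave equation, in any background, and evaluate $\Phi_{\rm i}$ and $\Phi_{\rm f}$ at the two boundaries. The ontology is then $n$ classical fields that propagate locally. No intermediate slicing is preferred. The fields solve a Cauchy problem, but their data are constrained from both ends, a possibility that Evans, Gryb and Th\'ebault raise in a footnote. The boundary weights, however, are not local in space.

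\emph{Causal symmetry.} At half filling, exchanging $\Delta_1$ and $\Delta_2$ exchanges the initial condition on particles with the final condition on holes. The law is thus invariant under time reversal combined with particle--hole conjugation. The outcome probabilities are exactly quantum, so the dependence of $\Delta$ on $V$ permits no signalling.

\emph{Overlapping preparations.} For a given $V$, the ontic distributions of $U$ and $U'$ overlap exactly when some outcome is possible for both. Indeed, if both are transversal to $H$, then $U'=\spn(u+w_\perp K)$ for some $K$. For large $M$, a whole neighbourhood of $\Delta=(u,Mw_\perp)$ has positive weight for both. Conversely, if $\Delta$ is compatible with both preparations, then any outcome compatible with $\Delta$ is possible for both.

\emph{Ignorance of the wavefunction.} At half filling, $\Delta$ does not even approximately determine the quantum state. By \eqref{moments}, $\log(1/q)$ is distributed under $\sigma$ as a sum of independent exponential variables with rates $h<n$. So
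\[
\sigma\{q\ge\tfrac12\}\le(n\log2)^N/N!=e^{-(1+o(1))N\log n}.
\]
Since $I(\Delta;U)=O(N)$, Fano's inequality shows that any estimate of $U$ from $\Delta$ has fidelity at least $1/2$ with probability only $O(1/\log n)$.

\section{The Volume Law}\label{sec:lower}

Given a screening variable, $U$ and $W$ have a product distribution, and this distribution must respect the zeros of $q$. We show that such distributions are very concentrated. Write $D(\alpha)$ for the relative entropy of $\alpha$ from $\sigma$.

\begin{proposition}\label{prop:entropy}
Let $\alpha$ and $\beta$ be probability measures on $\Gr$ such that
\begin{equation}\label{zero}
\liminf_{t\downarrow0}\ t^{-1}(\alpha\otimes\beta)\{q\le t\}=0 .
\end{equation}
Then
\[
D(\alpha)+D(\beta)\ \ge\ n\,\E_{\alpha\otimes\beta}\log\frac1q-B .
\]
\end{proposition}

The idea is to probe $\alpha\otimes\beta$ with the kernel $q^{-n/2}$. This kernel is far from integrable. But sets that avoid its singularities cannot distinguish it from its analytic continuation, and the continuation is a multiple of a unitary operator.

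\subsection{An Operator Bound}

The unitarity in question is a known property of Knapp--Stein intertwining operators; see \citet{OP} for Grassmannians. We derive the form that we need from one classical fact. For matrices of any size, let
\[
\hat F(Y)=\int F(X)\,e^{-2i\re\tr Y^\dagger X}dX ,
\]
which is unitary on $L^2$. For a Schwartz function $p$ on $\mathbb C^{k\times k}$, the functional equation of \citet{Stein} and \citet{GJ} reads
\begin{equation}\label{fe}
\int p(M)|\det M|^{-2s}dM=\gamma(s)\int\hat p(\Theta)|\det\Theta|^{2s}d^\times\Theta,\qquad
\gamma(s)=\prod_{j=1}^k\frac{\Gamma(j-s)}{\Gamma(j+s-k)}.
\end{equation}
It is an identity of meromorphic functions of $s$. The factor $\gamma$ can be checked on $p=e^{-|M|^2}$ using \eqref{wishart}.

\begin{lemma}\label{lem:op}
Let $\cA,\cB\subset\Gr$ be compact, with $q>0$ on $\cA\times\cB$. Let $f_1,f_2\in L^2(\sigma)$ vanish outside $\cA$ and $\cB$ respectively. For $s=n/2+i\tau$ with real $\tau\ne0$,
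\[
\Big|\iint f_1(U)f_2(W)\,q(U,W)^{-s}\,d\sigma\,d\sigma\Big|\le c(s)\,\|f_1\|_2\|f_2\|_2,\qquad c(s)=\prod_h\frac h{|h-s|}.
\]
\end{lemma}

\begin{proof}
We may enlarge $\cA$ and $\cB$ slightly and approximate, so assume that $f_1,f_2$ are smooth. For a Schwartz function $F$ on $\mathbb C^{n\times k}$, define
\[
P_\tau F(U)=\int F(ug)\,|\det g|^{n-2i\tau}d^\times g .
\]
Since $n\ge2k$, the function $P_0|F|$ is bounded. This justifies every exchange of integrals below.

Choose $F_j(X)=f_j(\spn X)\chi(X^\dagger X)$, where $\chi$ is smooth and compactly supported in the positive definite matrices. Normalize $\chi$ so that $P_\tau F_j=f_j$. Let $p$ be the density of the image of $F_1(X)F_2(Y)\,dX\,dY$ under $(X,Y)\mapsto Y^\dagger X$. This map is a submersion on the support, and $q>0$ there, so $p\in C_c^\infty(GL_k)$. Both integrals in \eqref{fe} therefore converge absolutely at $s$.

By \eqref{polar}, the left side of \eqref{fe} is $C^2\iint f_1f_2\,q^{-s}$. Moreover $\hat p(\Theta)=\int F_2(Y)\hat F_1(Y\Theta)\,dY$. Put $Y=wg$ and replace $\Theta$ by $g^{-1}\Theta$. Then the right side of \eqref{fe} becomes $\gamma(s)\,C\int f_2\,P_{-\tau}\hat F_1\,d\sigma$. Hence
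\begin{equation}\label{ks}
\Big|\iint f_1f_2\,q^{-s}\Big|\le\frac{|\gamma(s)|}C\,\|f_2\|_2\,\|P_{-\tau}\hat F_1\|_2 .
\end{equation}

Define unitary operators by $R_gF(X)=|\det g|^nF(Xg)$. Expanding the square and using \eqref{polar}, we find
\[
C\,\|P_\tau F\|_2^2=\int\langle R_gF,F\rangle\,|\det g|^{-2i\tau}d^\times g .
\]
The Fourier transform of $R_gF$ is $R_{g'}\hat F$, with $g'=(g^\dagger)^{-1}$. The map $g\mapsto g'$ preserves Haar measure and inverts $|\det g|$. Plancherel's theorem thus gives $\|P_{-\tau}\hat F_1\|_2=\|P_\tau F_1\|_2=\|f_1\|_2$.

Finally, $j+s-k$ is the complex conjugate of $\ell+j-s$. Therefore
\[
\frac{|\gamma(s)|}C=\prod_{j=1}^k\frac{\Gamma(\ell+j)}{\Gamma(j)}\,\Big|\frac{\Gamma(j-s)}{\Gamma(\ell+j-s)}\Big|=c(s).\qedhere
\]
\end{proof}

\subsection{From Zeros to Entropy}

Condition \eqref{zero} is weaker than the strict avoidance in Lemma \ref{lem:op}. We bridge the gap with density points, as \citet{DP} did on the sphere.

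\begin{lemma}\label{lem:density}
Let $\alpha=a\sigma$ and $\beta=b\sigma$ satisfy \eqref{zero}, and let $\varepsilon>0$. If $U_0$ is a Lebesgue density point of $\{a>\varepsilon\}$ and $W_0$ is one of $\{b>\varepsilon\}$, then $q(U_0,W_0)>0$.
\end{lemma}

\begin{proof}
Suppose that $q(U_0,W_0)=0$. Give the unitary group a bi-invariant metric and $\Gr$ the quotient metric. Let $g$ be uniform in the $\delta$-ball about the identity. If $U$ is within $\delta$ of $U_0$, then $gU$ is within $2\delta$ of $U_0$. Its law is at most a constant, independent of $\delta$, times the uniform law on that ball. So for small $\delta$ we have $a(gU)>\varepsilon$ with probability at least $3/4$, for every such $U$. The same holds near $W_0$.

Fix such a $\delta$, and let $O$ be the product of the two $\delta$-balls. Both $q$ and $\sigma$ are unitarily invariant. Averaging over $g$ therefore gives
\[
(\alpha\otimes\beta)\{q\le t\}\ge\tfrac12\varepsilon^2\,(\sigma\otimes\sigma)\big(O\cap\{q\le t\}\big).
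\]
Use holomorphic coordinates for $U$ and antiholomorphic ones for $W$. Then $q$ is locally comparable to the squared modulus of a nonzero holomorphic function that vanishes at $(U_0,W_0)$. Its zero set in $O$ contains a smooth piece of real codimension two. The set $\{q\le t\}$ contains a tube about that piece with radius proportional to $\sqrt t$. So the right side is at least a positive constant times $t$ for all small $t$, contrary to \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
We may assume that $D(\alpha)$ and $D(\beta)$ are finite, so that $\alpha$ and $\beta$ have densities $a$ and $b$. By Lemma \ref{lem:density} and inner regularity, there are increasing compact sets $\cA_m,\cB_m$ with three properties: $\alpha(\cA_m),\beta(\cB_m)\to1$; the densities lie in $[1/m,m]$ on them; and $q>0$ on $\cA_m\times\cB_m$.

Condition $\alpha$ and $\beta$ on these sets. The relative entropies converge by dominated convergence, and $\E\log(1/q)$ converges by monotone convergence. It therefore suffices to treat the conditioned measures, which we again call $\alpha=a\sigma$ and $\beta=b\sigma$.

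The random variable
\[
Z=\log\frac1{q(U,W)}-\frac1n\log\big(a(U)b(W)\big)
\]
is now bounded. So the function
\[
\varphi(s)=\E\,e^{sZ}=\iint a^{1-s/n}\,b^{1-s/n}\,q^{-s}\,d\sigma\,d\sigma
\]
is entire and bounded on the strip $0\le\re s\le n/2$. On the left edge, $|\varphi|\le1$. On the right edge, $a^{1-s/n}$ and $b^{1-s/n}$ have unit $L^2$ norm, so $|\varphi(s)|\le c(s)$ off the real axis, by Lemma \ref{lem:op}.

We apply Jensen's inequality and then the Poisson inequality for the strip, as in \citet{Hirschman}. For $0<\theta<1$,
\[
\frac{\theta n}2\,\E Z\le\log\varphi\Big(\frac{\theta n}2\Big)\le\int_{-\infty}^\infty\frac{\sin\pi\theta}{\cosh2\pi y+\cos\pi\theta}\,\log c\Big(\frac n2+iny\Big)\,dy .
\]
Divide by $\theta$ and let $\theta\downarrow0$. The function $\log c$ has at worst a logarithmic singularity and logarithmic growth, so dominated convergence applies. With $\omega(y)=\frac\pi2\operatorname{sech}^2\pi y$, we get
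\begin{equation}\label{hirsch}
\frac n2\,\E Z\le\sum_h\Big[\log\frac hn-\int\omega(y)\log\Big|\frac hn-\frac12-iy\Big|\,dy\Big].
\end{equation}

The probability density $\omega$ has characteristic function $(t/2)/\sinh(t/2)$. For $x>0$, insert the formula $\log z=\int_0^\infty(e^{-t}-e^{-tz})\,dt/t$ to obtain
\[
\int\omega(y)\log|x+iy|\,dy=\int_0^\infty\Big(\frac{e^{-t}}t-\frac{e^{-(x+1/2)t}}{1-e^{-t}}\Big)dt=\digamma\big(x+\tfrac12\big).
\]
The last step is Gauss's integral, and the identity extends to $x=0$ by continuity. Taking $x=|h/n-1/2|$, the right side of \eqref{hirsch} is $B/2$. Since $n\,\E Z=n\,\E\log(1/q)-D(\alpha)-D(\beta)$, the proposition follows.
\end{proof}

\subsection{Proof of the Main Theorem}

The upper bound is Proposition \ref{prop:model}. For the lower bound, let $\lambda$ screen off $U$ from $W$, and let $\alpha_\lambda,\beta_\lambda$ be their conditional laws. Under the Born law,
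\[
\Pr(q\le t)\le d\,t\,(\sigma\otimes\sigma)\{q\le t\}=o(t).
\]
By Fatou's lemma, $\alpha_\lambda$ and $\beta_\lambda$ satisfy \eqref{zero} almost surely. Both marginals of the Born law are $\sigma$, so averaging Proposition \ref{prop:entropy} gives
\[
I(\lambda;U)+I(\lambda;W)\ge nL-B .
\]
By conditional independence, the left side equals $I(\lambda;U,W)+\eta$. This proves the lower bound.

For the constants, put $t=h/n$ and use the symmetry $t\mapsto1-t$. Since $\digamma$ is increasing and $\digamma(1/2)=-\gamma_E-2\log2$,
\[
B=\sum_h\Big[\log\big(t(1-t)\big)-2\digamma\big(\max(t,1-t)\big)\Big]\le2(\gamma_E+\log2)N .
\]
Also $(n+1)\eta\le(n+1)k\le3N$, by \eqref{eta}. The formula $\cI=n\log d+O(N)$ follows.

At half filling, $N=n^2/4$ and $L/n\to\log2$. The numbers $t$ have limiting density $4\min(t,1-t)$. Using $-\digamma(1-t)=\gamma_E+\sum_{m\ge1}\zeta(m+1)t^m$, we obtain
\begin{align*}
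\frac BN&\to\int_0^{1/2}8t\Big[\log\big(t(1-t)\big)-2\digamma(1-t)\Big]dt\\
&=2\log2-3+2\gamma_E+\sum_{m\ge1}\frac{2^{2-m}\zeta(m+1)}{m+2}=1.121\ldots<1.13 .
\end{align*}
Thus $\cI/n^2$ is eventually greater than $\log2-1.13/4$, which exceeds $0.59\log2$. The upper bound divided by $n^2$ tends to $\log6+13/32$, which is less than $3.18\log2$. \qed

\section{Local $\Psi$-Epistemic Quantum Cosmology?}\label{sec:final}

\subsection{The Euclidean Route}

We now place the experiment in spacetime. Take a line of $n$ sites, with one fermionic mode at each site and half of them filled. Time evolution consists of layers of number-conserving free gates on neighbouring sites. This is a discrete-time Dirac field, and the gates play the role of external mass and gauge fields.

A block of $n$ layers can implement any single-particle unitary \citep{Clements}. It can implement a Haar-random one using independently chosen gates \citep{Russell}. Let one such block be followed by a fixed number of idle layers, then by a second, independent block, and then by a measurement of every site. The \emph{records} are the gate settings and the outcomes. The earlier records determine $U$, and the later records determine $W$.

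\begin{corollary}\label{cor:local}
Suppose that a theory reproduces the quantum distribution of the records, and that its variables $\lambda$ in the idle layers screen off the earlier records from the later ones. For large even $n$, these variables hold at least $0.59n$ bits about the records for each of the $n$ sites.
\end{corollary}

This is immediate from Theorem \ref{main}. The slab has area $n$, but its information is proportional to the spacetime volume of a whole block.

The corollary excludes every finite-range Markov field with a fixed finite alphabet. It also excludes ordinary continuous fields. Suppose that the law of $\lambda$, given all other variables $\xi$, is proportional to $e^{-\mathcal S(\lambda,\xi)}\mu_0(d\lambda)$. Here $\mu_0$ is a product of single-site probability measures, and $\mathcal S$ collects the terms of the action that involve the slab. Bound the mutual information by the relative entropy from $\mu_0$, and apply Jensen's inequality to the normalizing constant. This gives
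\[
I(\lambda;\xi)\le\E\big[\mathcal S(\lambda',\xi)-\mathcal S(\lambda,\xi)\big],
\]
where $\lambda'$ is an independent sample of $\mu_0$. The right side is $O(n)$ whenever there are boundedly many terms per site, each with bounded mean in both expressions. That is the situation in a Euclidean lattice theory with finitely many fields, a polynomial action and uniformly bounded moments.

No such theory can be the ontology behind a free Dirac field in arbitrary backgrounds. The conclusion does not depend on reflection positivity, ellipticity or the form of the boundary conditions. It does assume that the records are variables of the theory, located where they occur. Wick rotation as a way of calculating amplitudes is unaffected.

The number of background parameters does not by itself explain the obstruction. Send bosonic coherent states, with $\bar n$ particles per mode, through the same gates and measure them by heterodyne detection. A sample of the Wigner function screens off, as in \citet{BRS}, and the Gaussian entropy bound shows that it holds at most $n\log(4\bar n+2)$ nats. The fermionic cost comes from the zeros of the determinant.

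\subsection{Three Objections}

The first objection is that our proof relies on exact zeros and continuous settings. Neither idealization is essential.

\begin{proposition}\label{prop:stable}
Fix $n$ and $k$. Let the laws of $(U_m,W_m)$ converge weakly to the Born law, and let $\lambda_m$ screen off $U_m$ from $W_m$. Then $\liminf_m I(\lambda_m;U_m,W_m)\ge\cI(n,k)$.
\end{proposition}

\begin{proof}
Replace $\lambda_m$ by the pair $(\alpha,\beta)$ of conditional laws. This preserves screening off and does not increase the information. Such pairs form a compact metrizable space. So the joint laws converge weakly along a subsequence that attains the limit inferior. Screening off is expressed by the identities
\[
\E\big[\chi(\alpha,\beta)f_1(U)f_2(W)\big]=\E\big[\chi(\alpha,\beta)\,\alpha(f_1)\,\beta(f_2)\big]
\]
for continuous $\chi,f_1,f_2$, and these pass to the limit. Mutual information is weakly lower semicontinuous.
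\end{proof}

For any bound on the information per site, there is therefore a finite lattice and an $\varepsilon>0$ such that every local theory obeying the bound errs by at least $\varepsilon$ in total variation. This remains true for a sufficiently fine finite set of gates. Our argument gives no explicit value of $\varepsilon$.

The second objection is that two-time models often renormalize their weights separately for each choice of settings. Renormalization cannot turn a positive weight into zero, however, and there is a bound that concerns only which histories are possible.

\begin{corollary}\label{cor:sets}
Let $n=2k$ be sufficiently large. If $\cA,\cB\subset\Gr$ are measurable and $q>0$ on $\cA\times\cB$, then $\sigma(\cA)\sigma(\cB)\le e^{-n^2/28}$.
\end{corollary}

\begin{proof}
By inner regularity, we may take the sets to be compact and of positive measure. Let $\alpha,\beta$ be uniform on them, and put $D=D(\alpha)+D(\beta)=-\log[\sigma(\cA)\sigma(\cB)]$. The Gibbs variational inequality and \eqref{moments} give
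\[
D\ge-\frac n2\,\E\log\frac1q+\sum_h\log\Big(1+\frac n{2h}\Big).
\]
Add half of the inequality in Proposition \ref{prop:entropy}. Then
\[
\tfrac32D\ge\sum_h\log\Big(1+\frac n{2h}\Big)-\frac B2 .
\]
Divided by $N$, the sum tends to $\frac92\log\frac32-\frac32\log2>0.784$. Since eventually $B<1.13N$, we obtain $D>N/7$.
\end{proof}

So in a model with factorized weights that forbids what quantum theory forbids, each ontic state is compatible with only a fraction $e^{-n^2/28}$ of the pairs $(U,W)$. This is a many-particle analogue of the problem of orthogonality-avoiding sets. The real single-particle version was recently solved exactly by \citet{Ibiapina}, and \citet{KR} used harmonic analysis on the sphere to prove related communication bounds.

The third objection is that a single real number can hold unlimited information. This is true, and it marks the way out. A theory may have a number of fields that grows with the size of the universe, as ours does. It may instead have a fixed number of fields, such as the weak values of \citet{W24,W26}, provided that they are correlated with the records to a precision of order $n$ bits per site. Or it may give up screening off. In each case it parts company with the classical field theories that made the proposal attractive.

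\section*{Final Thoughts}

For free fermions on a fixed background, the question of existence now has an answer. An exact causally symmetric model with an epistemic wavefunction exists. Its information is of optimal order, and that order rules out local theories with bounded information density.

Several matters remain open. Our constants at half filling differ by a factor of about five. We have not shown that the quadratic bound survives an error that stays fixed as $n$ grows, or that forward-causal models must do worse than ours. We have said nothing about quantized geometry or the arrow of time. But any $\Psi$-epistemic cosmology that is meant to recover fermionic matter, and whose variables screen off, must accommodate the volume law.

\end{document}
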